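\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\cR}{\mathcal R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regularity of pseudorelativistic densities]{A short proof that
pseudorelativistic electron densities are smooth, and even analytic,
away from the nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fournais and \O stergaard
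S\o rensen that the one-electron density of an eigenfunction of a
pseudorelativistic molecule is smooth away from the nuclei. One change
of variables turns the eigenvalue equation into a linear ordinary
differential equation with bounded, holomorphic coefficients. This
shows that the density is in fact real analytic.
\end{abstract}

\maketitle

\section{Introduction and results}

Fournais and \O stergaard S\o rensen \cite{FS} showed that the electron
densities of pseudorelativistic molecules are smooth away from the
nuclei. This extended the non-relativistic result of
\cite{FHHS1,FHHS2}; in that setting the density is also known to be
real analytic \cite{FHHS3}. The proof in \cite{FS} localises the
eigenfunction according to clusters of electrons, obtains information
on the operator domain from the Davies--Faris theorem, and controls
non-local commutators in an induction on the number of derivatives. A
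partition of unity argument from \cite{FHHS2} then leads to the
density. The proof given here needs none of these steps, and it yields
analyticity.

The closest earlier argument is Jecko's proof \cite{J} of the
non-relativistic result. From it we take the use of Hunziker's twist
\cite{Hu,KMSW}, a change of variables that does not move the Coulomb
singularities. Jecko and No\^us \cite{JN} expected the method to extend
to pseudodifferential operators. In \cite{J,JN} electron coordinates
serve as parameters of the twist, and the twisted equation is treated
by elliptic regularity theory, with a parametrix and estimates on
nested domains. We twist all the electrons with an external parameter,
and an ordinary differential equation takes the place of elliptic
regularity.

Let $\cR=\{R_1,\dots,R_L\}\subset\R^3$ be the distinct positions of the
nuclei, and write $\bx=(x_1,\dots,x_N)\in\R^{3N}$ for those of the
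electrons. The Hamiltonian on $L^2(\R^{3N})$ is
\begin{equation}\label{eq:H}
 \bH=\sum_{j=1}^N T_j+\bV,\qquad
 T_j=\sqrt{p_j^2+m^2}-m,\qquad p_j=-i\nabla_j,
\end{equation}
where $m\ge0$ and
\begin{equation}\label{eq:V}
 \bV(\bx)=-\sum_{j=1}^N\sum_{\ell=1}^L\frac{Z_\ell\alpha}{|x_j-R_\ell|}
 +\sum_{i<j}\frac{\alpha}{|x_i-x_j|}.
\end{equation}
As in \cite{FS}, we take $\alpha>0$ and $0<Z_\ell\alpha<2/\pi$, and
define $\bH$ by its quadratic form $\mathfrak q$. Let us recall this
definition. By Kato's inequality
\begin{equation}\label{eq:Kato}
 |x|^{-1}\le\tfrac\pi2|p|\quad\text{on }L^2(\R^3)
\end{equation}
(see \cite[p.~307]{K}), each term of $\mathfrak q$ is bounded on
$H^{1/2}=H^{1/2}(\R^{3N})$. The nuclear attraction has form bound less
than one relative to the kinetic energy \cite[Proposition~2.2]{DL}, and
the repulsion is positive. So for large $c$ the form
$\mathfrak q+c\langle\cdot,\cdot\rangle$ is an equivalent scalar
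product on $H^{1/2}$, and $\mathfrak q$ determines a self-adjoint
operator $\bH$. We use the same letter for its extension to $H^{1/2}$.
By the Riesz representation theorem,
\begin{equation}\label{eq:iso}
 \bH+c:H^{1/2}\to H^{-1/2}\quad\text{is an isomorphism for large }c.
\end{equation}

An eigenfunction with eigenvalue $E$ is a function $\psi\in H^{1/2}$
with $\mathfrak q(u,\psi)=E\langle u,\psi\rangle$ for all
$u\in H^{1/2}$. Its \emph{one-electron density} is
\begin{equation}\label{eq:rho}
 \rho=\sum_{j=1}^N\rho_j,\qquad
 \rho_j(x_j)=\int_{\R^{3N-3}}|\psi(\bx)|^2\prod_{i\ne j}dx_i .
\end{equation}

\begin{thm}\label{thm:main}
The density $\rho$ of any eigenfunction of $\bH$ is real analytic on
$\R^3\setminus\cR$. In particular,
$\rho\in C^\infty(\R^3\setminus\cR)$.
\end{thm}

\begin{remark}\ 
\begin{enumerate}
\item[(i)] The smoothness is the main result, Theorem~1.1, of
\cite{FS}. To our knowledge the analyticity is new for $N\ge2$; for
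$N=1$, and for Hartree--Fock orbitals, see \cite{DFSS}. The eigenvalue
may be degenerate or embedded, and no decay or symmetry of $\psi$ is
assumed.
\item[(ii)] Section~\ref{sec:twist}, together with the classical
formula in Lemma~\ref{lem:kernel}, is the whole proof of
Theorem~\ref{thm:main}.
\item[(iii)] Smoothness is also proved in \cite[Theorem~2.2]{FS} for
potentials whose derivatives are unrestricted near the singularities.
We give a separate short proof of that extension in
Section~\ref{sec:abstract}. It is not needed for
Theorem~\ref{thm:main}.
\item[(iv)] After relabelling the electrons, it is enough to treat
$\rho_1$ near a point $x_0\notin\cR$. We fix such a point from now on.
\end{enumerate}
\end{remark}

\noindent{\bf Notation.}
We write $H^s=H^s(\R^{3N})$. The bracket $\langle\cdot,\cdot\rangle$
denotes both the scalar product of $L^2$ and the pairing of $H^{1/2}$
with $H^{-1/2}$. For $z,w\in\C^3$ we put $z\cdot w=\sum_a z_aw_a$ and
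$z^2=z\cdot z$. Holomorphy of vectors and operators is meant in norm.
For bounded families it follows, by Cauchy's formula, from holomorphy
of the matrix elements.

\section{The twisted eigenfunction}\label{sec:twist}

We first outline the argument. We translate the electrons near $x_0$ by
a small vector $t$, leave those near the nuclei in place, and call the
resulting function $\psi_t$. The chain rule gives an equation
$\nabla_t\psi_t=A_t\psi_t$ in which $A_t$ loses one derivative. The
eigenvalue equation takes the form $\psi_t=G_t\psi_t$, in which $G_t$
gains one. When the second equation is differentiated with the help of
the first, loss and gain cancel.

Deducing regularity from the dependence on an artificial parameter is
known as the parameter trick in the theory of parabolic equations; see
\cite{A} and, for localised translations, \cite{EPS}. The cancellation
is related to Nelson's analytic domination \cite{N}; see also \cite{MW}
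for analyticity of eigenvectors with respect to a unitary group.

Choose a real function $g\in C_0^\infty(\R^3\setminus\cR)$ which equals
$1$ on an open ball $B$ around $x_0$. For $t$ in the complex ball
$\Omega=\{t\in\C^3: |t|\,\|\nabla g\|_\infty<1/4\}$ put
\begin{align*}
 \phi_t(x)&=x+g(x)t, &
 \Phi_t(\bx)&=(\phi_t(x_1),\dots,\phi_t(x_N)),\\
 \kappa_t(x)&=1+t\cdot\nabla g(x), &
 J_t(\bx)&=\kappa_t(x_1)\cdots\kappa_t(x_N).
\end{align*}
For real $t$ the map $\phi_t$ is the identity plus a smooth
contraction. It is therefore a diffeomorphism of $\R^3$, and its
Jacobian is $\kappa_t\in[3/4,5/4]$. For such $t$ we define
\[
 U_tu=u\circ\Phi_t,\qquad \psi_t=U_t\psi .
\]
The operators $U_t$ and $U_t^{-1}$ are uniformly bounded on $L^2$ and
on $H^1$, hence on $H^{1/2}$ by interpolation. The map
$t\mapsto U_tu\in H^{1/2}$ is continuous for $u\in C_0^\infty$, hence
for all $u\in H^{1/2}$.

\begin{prop}\label{prop:twist}
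The map $t\mapsto\psi_t\in H^{1/2}$ is real analytic near $t=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\phi_t(x)=x+t$ on $B$. Changing variables in $x_2,\dots,x_N$
gives, for small real $t$ and almost every $x\in B$,
\[
 \rho_1(x+t)=\int|\psi_t(x,x_2,\dots,x_N)|^2
 \prod_{j=2}^N\kappa_t(x_j)\,dx_j .
\]
By Proposition~\ref{prop:twist}, the right side is a real analytic
function of $t$ with values in $L^1(B)$. Its $t$-derivatives at $0$ are
the distributional derivatives of $\rho_1$ on $B$, as one sees by
integrating against a test function. Hence
$\|\partial^\beta\rho_1\|_{L^1(B)}\le C^{|\beta|+1}\beta!$ for all
$\beta$. By the Sobolev embedding $W^{4,1}(B)\subset C(\overline B)$,
the function $\rho_1$ is smooth on $B$ and satisfies the same bounds in
the supremum norm, with a larger $C$. So it is real analytic on $B$.
\end{proof}

To prove the proposition we establish the two equations for $\psi_t$
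and then combine them.

\medskip\noindent{\bf The chain rule.}
For $t\in\Omega$ consider the triple of first order operators
\[
 A_t=\sum_{j=1}^N g(x_j)\Big(\nabla_j
 -\frac{\nabla g(x_j)}{\kappa_t(x_j)}\;t\cdot\nabla_j\Big).
\]
Its coefficients are holomorphic in $t$ with values in $W^{1,\infty}$,
and $W^{1,\infty}$ acts boundedly on $H^s$ for $|s|\le1$. Thus
$A_t:H^{1/2}\to H^{-1/2}$ is holomorphic in $t$.

\begin{lemma}\label{lem:chain}
The map $t\mapsto\psi_t\in H^{-1/2}$ is $C^1$ on $\Omega\cap\R^3$, and
$\nabla_t\psi_t=A_t\psi_t$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty$ and $w_j=(\nabla_ju)\circ\Phi_t$. Then
\[
 \nabla_tU_tu=\sum_jg(x_j)w_j,\qquad
 \nabla_jU_tu=w_j+(t\cdot w_j)\nabla g(x_j).
\]
The second identity gives
$t\cdot\nabla_jU_tu=\kappa_t(x_j)\,t\cdot w_j$. Solving for $w_j$, we
find $\nabla_tU_tu=A_tU_tu$, that is,
\[
 U_{t+h}u-U_tu=\int_0^1h\cdot A_{t+sh}U_{t+sh}u\,ds .
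\]
By density this holds in $H^{-1/2}$ for every $u\in H^{1/2}$. The lemma
follows, since $t\mapsto A_tU_tu\in H^{-1/2}$ is continuous.
\end{proof}

\noindent{\bf The twisted equation.}
Written as a double integral, the kinetic energy behaves under the
twist just as the Coulomb potentials do.

\begin{lemma}\label{lem:form}
There is a holomorphic family of bounded operators
$S_t:H^{1/2}\to H^{-1/2}$, $t\in\Omega$, such that $S_0=\bH-E$ and
$S_t\psi_t=0$ for real $t$.
\end{lemma}

\begin{proof}
Let $t\in\Omega$ and $x,y\in\R^3$. The vector $z=\phi_t(x)-\phi_t(y)$
differs from $x-y$ by at most $|x-y|/4$, so
\begin{equation}\label{eq:cone}
 \re z^2=|\re z|^2-|\im z|^2\ge\tfrac12|x-y|^2 .
\end{equation}
With the kernel $\nu$ and the differences $d_j$ of
Lemma~\ref{lem:kernel}, define
\begin{align}\label{eq:S}
 \langle u,S_tv\rangle
 &=\sum_{j=1}^N\iint\nu\big(\phi_t(x_j)-\phi_t(y)\big)\,
 \overline{d_ju}\;d_jv\;J_t(\bx)\kappa_t(y)\,d\bx\,dy\\
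 &\quad+\int\big(\bV(\Phi_t(\bx))-E\big)\,\overline u\,v\,
 J_t(\bx)\,d\bx .\notag
\end{align}
Here each distance $|z|$ in \eqref{eq:V} is read as the principal root
$\sqrt{z^2}$. Since $R_\ell=\phi_t(R_\ell)$, inequality \eqref{eq:cone}
applies to all these distances, and also to the argument of $\nu$. The
integrands are therefore holomorphic in $t$ almost everywhere.
Uniformly in $t$, they are bounded by a constant times
\[
 \frac{|d_ju|\,|d_jv|}{|x_j-y|^4}\qquad\text{and}\qquad
 \Big(1+\sum_{j,\ell}\frac1{|x_j-R_\ell|}
 +\sum_{i<j}\frac1{|x_i-x_j|}\Big)|u|\,|v|,
\]
respectively. By \eqref{eq:massless}, \eqref{eq:Kato} and the
Cauchy--Schwarz inequality, these majorants have integrals at most
$C\|u\|_{H^{1/2}}\|v\|_{H^{1/2}}$. So $S_t$ is bounded and holomorphic
on $\Omega$, and $S_0=\bH-E$ by \eqref{eq:kinetic}.

For real $t$, the change of variables
$(\bx,y)\mapsto(\Phi_t(\bx),\phi_t(y))$ in \eqref{eq:S} gives
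$\langle U_tu,S_t\psi_t\rangle=\langle u,S_0\psi\rangle=0$ for all
$u\in H^{1/2}$. As $U_t$ maps $H^{1/2}$ onto itself, $S_t\psi_t=0$.
\end{proof}

\noindent{\bf The differential equation.}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
By \eqref{eq:iso} we can fix $c>0$ such that $S_0+c$ is invertible.
Then
\[
 G_t=c\,(S_t+c)^{-1}:H^{-1/2}\to H^{1/2}
\]
exists and is holomorphic for $t$ near $0$. For real $t$,
Lemma~\ref{lem:form} gives $\psi_t=G_t\psi_t$. By
Lemma~\ref{lem:chain} the right side is $C^1$ with values in $H^{1/2}$,
and
\begin{equation}\label{eq:ode}
 \nabla_t\psi_t=M_t\psi_t,\qquad M_t=(\nabla_tG_t)+G_tA_t .
\end{equation}
The three components of $M_t$ are bounded operators from $H^{1/2}$
\emph{to itself}. They are holomorphic and uniformly bounded on some
ball $\Omega'\subset\Omega$ centred at $0$.

For real $t\in\Omega'$ we thus have
$\frac{d}{ds}\psi_{st}=(t\cdot M_{st})\psi_{st}$ for $0\le s\le1$, and
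iteration gives
\[
 \psi_t=\psi+\sum_{n=1}^\infty\;\int_{1>s_1>\dots>s_n>0}
 (t\cdot M_{s_1t})\cdots(t\cdot M_{s_nt})\,\psi\;ds_1\cdots ds_n .
\]
The $n$-th term is holomorphic in $t\in\Omega'$, with norm at most
$C^n\|\psi\|_{H^{1/2}}/n!$. The series is therefore a holomorphic
extension of $\psi_t$ to $\Omega'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The abstract theorem}\label{sec:abstract}

We now replace \eqref{eq:V} by
\begin{equation}\label{eq:Vgen}
 \bV(\bx)=\sum_{j=1}^NV_j(x_j)+\sum_{i<j}W_{i,j}(x_i-x_j),
\end{equation}
with real functions subject to the following conditions.

\begin{assump}\label{as}\ 
\begin{enumerate}
\item[(i)] Outside every neighbourhood of $\cR$, each $V_j$ is smooth
and bounded together with all its derivatives. The same holds for each
$W_{i,j}$ outside every neighbourhood of $0$.
\item[(ii)] For each $Q\subset\{1,\dots,N\}$, the potential
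$\sum_{j\in Q}V_j(x_j)$ has form bound less than one relative to
$\sum_{j\in Q}|p_j|$.
\item[(iii)] Each $W_{i,j}$ is non-negative and defines a bounded form
on $H^{1/2}(\R^3)$.
\end{enumerate}
\end{assump}

These conditions, with $\cR=\{0\}$, follow from
\cite[Assumption~2.1]{FS}. They define $\bH$ as before, so the next
statement contains \cite[Theorem~2.2]{FS}.

\begin{thm}\label{thm:abstract}
Let $\bH$ be given by \eqref{eq:H} and \eqref{eq:Vgen}, with $m\ge0$,
and let Assumption~\ref{as} hold. Then the density of any eigenfunction
of $\bH$ belongs to $C^\infty(\R^3\setminus\cR)$.
\end{thm}

The twisted potential need not be differentiable in $t$ now, so nearby
electrons must be moved rigidly. This is the parallel differentiation
of \cite{FHHS1,FS}. From \cite{FS} we also take the idea of treating
all clusters in one induction, so that the non-local term can be passed
to a neighbouring cluster. The simplification comes from the mechanism
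of Section~\ref{sec:twist}: a derivative maps $H^{1/2}$ to $H^{-1/2}$,
and a resolvent maps back. Operator domains and positivity preserving
semigroups are then not needed.

For $P\subset\{1,\dots,N\}$ let $D_P=\sum_{j\in P}\nabla_j$, with
$D_\emptyset=0$. It generates the translations $\tau^P_h$ which add
$h\in\R^3$ to every $x_j$ with $j\in P$. Put
\[
 X_P^{s,n}=\{u\in H^s: D_P^\gamma u\in H^s\text{ for }|\gamma|\le n\}.
\]
Equivalently, $u\in X_P^{s,n}$ if $h\mapsto\tau_h^Pu\in H^s$ is $C^n$.
These spaces are preserved by multiplication with smooth functions that
are bounded together with all their derivatives, and
\begin{equation}\label{eq:trade}
 X_P^{1/2,n}\subset X_P^{-1/2,n+1}.
\end{equation}

Let $r(x)=|x-x_0|$ and $r_0=\dist(x_0,\cR)$. Consider products
$\Theta(\bx)=\prod_j\theta_j(x_j)$ of real smooth functions, each
constant outside a compact set. We call $\Theta$ a \emph{$P$-cutoff} if
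there are $0<a<b<r_0$ such that
\[
 \supp\theta_j\subset\{r\le a\}\ \text{ for }j\in P,\qquad
 \supp\theta_j\subset\{r\ge b\}\ \text{ for }j\notin P .
\]
The gap $(a,b)$ leaves room for two constructions.
\begin{enumerate}
\item[(a)] There is a $P$-cutoff $\widetilde\Theta$, with a smaller
gap, such that $\widetilde\Theta\Theta=\Theta$.
\item[(b)] Take $a<a'<b'<b$ and a smooth partition
$\chi_{\rm in}+\chi_{\rm out}=1$ on $\R^3$ with $\chi_{\rm in}=1$ on
$\{r\le a'\}$ and $\chi_{\rm out}=1$ on $\{r\ge b'\}$. Replacing
$\theta_j$ by $\chi_{\rm in}$ gives a $(P\cup\{j\})$-cutoff with gap
$(b',b)$. Replacing it by $\chi_{\rm out}$ gives a
$(P\setminus\{j\})$-cutoff with gap $(a,a')$.
\end{enumerate}

\begin{prop}\label{prop:parallel}
Let $\bH\psi=E\psi$. Then $\Theta\psi\in X_P^{1/2,n}$ for all $n\ge0$,
all $P$ and all $P$-cutoffs $\Theta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
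Let $\eta\in C_0^\infty(\{r<r_0\})$ be real. Multiply $\eta(x_1)$ by
$\chi_{\rm in}(x_j)+\chi_{\rm out}(x_j)$ for $j=2,\dots,N$ in turn,
choosing the partition as in (b) for the current gap of each term. This
writes $\eta(x_1)$ as a finite sum of $P$-cutoffs, for various sets $P$
containing $1$. For each such cutoff $\Theta$ let
$F=\Theta|\psi|^2=(\Theta\psi)(\widetilde\Theta\overline\psi)$. By
Proposition~\ref{prop:parallel} and Leibniz' rule,
$D_P^\gamma F\in L^1$ for all $\gamma$. Since $1\in P$, it follows that
$\xi^\gamma\widehat F(\xi,0,\dots,0)$ is bounded for all $\gamma$.
Summing over the cutoffs, we see that the Fourier transform of
$\eta\rho_1$ decays faster than any power. So $\eta\rho_1$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parallel}]
The case $n=0$ holds because $\psi\in H^{1/2}$. Assume the statement
for some $n$. By \eqref{eq:trade},
\begin{equation}\label{eq:hyp}
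 \Theta\psi\in X_P^{-1/2,n+1}\quad
 \text{for all $P$ and all $P$-cutoffs $\Theta$.}
\end{equation}
Fix $P$ and $\Theta$. Let $I_P$ be the sum of the $V_j(x_j)$ with
$j\in P$ and of the $W_{i,j}(x_i-x_j)$ with exactly one index in $P$.
By Assumption~\ref{as} (ii) and (iii), the operator
$\bH-I_P+c:H^{1/2}\to H^{-1/2}$ is an isomorphism for large $c$. It
commutes with $\tau_h^P$, so its inverse maps $X_P^{-1/2,n+1}$ into
$X_P^{1/2,n+1}$. It thus suffices to show that the right side of
\[
 (\bH-I_P+c)\Theta\psi
 =(E+c-I_P\widetilde\Theta)\,\Theta\psi+\sum_{j=1}^N[T_j,\Theta]\psi
\]
lies in $X_P^{-1/2,n+1}$. For the first term this follows from
\eqref{eq:hyp}, since $I_P\widetilde\Theta$ is smooth and bounded
together with all its derivatives.

Now fix $j$. Let $\chi=\chi_{\rm in}$ if $j\in P$ and
$\chi=\chi_{\rm out}$ otherwise, and put
\[
 u=\chi(x_j)\prod_{i\ne j}\theta_i(x_i)\,\psi,\qquad
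 u'=(1-\chi(x_j))\prod_{i\ne j}\theta_i(x_i)\,\psi .
\]
By (b) and \eqref{eq:hyp} we have $u\in X_P^{-1/2,n+1}$ and
$u'\in X_{P'}^{-1/2,n+1}$, where $P'$ is the symmetric difference of
$P$ and $\{j\}$. The supports of $\theta_j$ and $1-\chi$ are a positive
distance apart. So Lemma~\ref{lem:comm} (ii) gives
\[
 [T_j,\Theta]\psi=[T_j,\theta_j](u+u')
 =[T_j,\theta_j]u+\theta_j\,(K*_ju'),
\]
where $K$ and all its derivatives are integrable. The first term on the
right lies in $X_P^{-1/2,n+1}$ by Lemma~\ref{lem:comm} (i) and repeated
use of $[D_P,[T_j,\theta_j]]=[T_j,(D_P\theta_j)]$. So does the second,
because $D_P=D_{P'}\pm\nabla_j$ and we can let $D_{P'}$ act on $u'$ and
$\nabla_j$ on $K$. This completes the induction.
\end{proof}

\appendix

\section{Auxiliary results on the kinetic energy}

The first lemma is the classical double integral formula for the
kinetic energy (see \cite[Theorem~7.12]{LL}), with the kernel written
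so that its holomorphy is visible. For $\bx\in\R^{3N}$ and $y\in\R^3$
put
\[
 d_ju(\bx,y)=u(\bx)-u(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_N).
\]

\begin{lemma}\label{lem:kernel}
Let $m\ge0$. The function
\[
 \nu(z)=\frac1{32\pi^2}\int_0^\infty e^{-m^2s-z^2/(4s)}\,\frac{ds}{s^3}
\]
is holomorphic on $\{z\in\C^3:\re z^2>0\}$, where it satisfies
$|\nu(z)|\le(2\pi^2)^{-1}(\re z^2)^{-2}$. For $u,v\in H^{1/2}$,
\begin{gather}
 \langle u,T_jv\rangle
 =\iint\nu(x_j-y)\,\overline{d_ju}\;d_jv\,d\bx\,dy,\label{eq:kinetic}\\
 \iint\frac{|d_ju|^2}{|x_j-y|^4}\,d\bx\,dy
 =2\pi^2\langle u,|p_j|u\rangle .\label{eq:massless}
\end{gather}
\end{lemma}

\begin{proof}
Holomorphy and the bound follow from
$\int_0^\infty e^{-a/s}s^{-3}\,ds=a^{-2}$ for $a>0$. Next,
\[
 \sqrt{p^2+m^2}-m=\frac1{2\sqrt\pi}\int_0^\infty
 (1-e^{-sp^2})\,e^{-m^2s}\,\frac{ds}{s^{3/2}},
\]
and since the heat kernel is even and has integral one,
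\[
 \langle u,(1-e^{-sp_j^2})u\rangle
 =\frac12\iint\frac{e^{-|x_j-y|^2/(4s)}}{(4\pi s)^{3/2}}\,
 |d_ju|^2\,d\bx\,dy .
\]
Tonelli's theorem gives \eqref{eq:kinetic} for $u=v$, and polarisation
gives it in general. The case $m=0$ yields \eqref{eq:massless}.
\end{proof}

The second lemma is also standard. It is used only in
Section~\ref{sec:abstract}.

\begin{lemma}\label{lem:comm}
Let $\theta,\zeta$ be smooth functions of $x_j\in\R^3$, each constant
outside a compact set.
\begin{enumerate}
\item[(i)] The commutator $[T_j,\theta]$ is bounded on $H^s$ for all
$s\in\R$.
\item[(ii)] If $\dist(\supp\theta,\supp\zeta)>0$, there is a function
$K\in C^\infty(\R^3)$, integrable together with all its derivatives,
such that $[T_j,\theta]\zeta u=\theta\,(K*_j(\zeta u))$ for
$u\in H^{1/2}$. Here $*_j$ is convolution in $x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting a constant, we may assume $\theta\in C_0^\infty$. The
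function $\sqrt{p^2+m^2}$ has Lipschitz constant $1$, so the Fourier
transform of $[T_j,\theta]u$ is bounded in modulus by
\[
 C\int_{\R^3}|q|\,|\widehat\theta(q)|\,
 |\widehat u(p_1,\dots,p_j-q,\dots,p_N)|\,dq .
\]
A shift of $\widehat u$ by $q$ increases the $H^s$-norm by a factor of
at most $(1+|q|)^{|s|}$. Since $\widehat\theta$ decays rapidly,
Minkowski's inequality gives the claim.

(ii) Let $\delta$ be the distance between the supports. Since
$\theta\zeta=0$, we have $[T_j,\theta]\zeta=-\theta T_j\zeta$. By
\eqref{eq:kinetic}, this operator acts in the variable $x_j$ with
integral kernel $2\theta(x)\nu(x-y)\zeta(y)$. Let $K$ be $2\nu$ times a
smooth function which vanishes near $0$ and equals $1$ for
$|z|\ge\delta$. For real $z\ne0$, Cauchy's estimates on the complex
ball of radius $|z|/4$ around $z$ give
$|\partial^\beta\nu(z)|\le C_\beta|z|^{-4-|\beta|}$. So $K$ and its
derivatives are integrable.
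\end{proof}

\end{document}
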